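\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\let\lncsproof\proof
\let\endlncsproof\endproof
\renewenvironment{proof}{\lncsproof}{\qed\endlncsproof}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RAS}{\mathrm{RAS}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\bI}{\mathbf I}

\title{The Sharp Constant in the Price of Strategyproofness for Fair Two-Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Sharp Constant in the Price of Strategyproofness}
\institute{}

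\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ agents with Leontief utilities share two divisible resources. We ask how much welfare must be given up by a mechanism that satisfies sharing incentive (SI), envy-freeness (EF), Pareto optimality (PO), and strategy-proofness (SP). The loss is measured by the \emph{fair-ratio}, the worst-case ratio of the best SI--EF welfare to the welfare of the mechanism. Lou and Luo recently placed the optimal fair-ratio between $1+1/(9n+6)$ and $1+1/n$. We improve both bounds and show that it equals
\[
1+\frac{1/4+o(1)}{n}.
\]
The lower bound needs neither EF nor PO, and it holds for randomized mechanisms that satisfy SI and truthfulness only in expectation.

The upper bound requires a new kind of mechanism. We show that every PO and SP mechanism that returns water-filling allocations, including that of Lou and Luo, has fair-ratio at least $1+(1-o(1))/n$. Our mechanism, Reserve-and-Spread, stops water filling early and distributes the leftover in very small shares over many agents. It is deterministic and satisfies all four properties exactly.
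\end{abstract}

\section{Introduction}

Jobs in a computing cluster consume resources such as CPU and memory in fixed proportions, and only their owners know these proportions. Dominant Resource Fairness (DRF)~\cite{Ghodsi} allocates the resources so that nobody prefers an equal split (sharing incentive, SI), nobody prefers another bundle (envy-freeness, EF), no Pareto improvement remains (Pareto optimality, PO), and nobody gains by lying (strategy-proofness, SP). Its total utility, however, can be a factor $m$ below the optimum when there are $m$ resources~\cite{Parkes}.

Bei, Li, and Luo~\cite{BLL22,BLL26} isolated the part of this loss that is caused by incentives. Their \emph{fair-ratio} compares a mechanism with the best allocation that satisfies SI and EF. For $m\ge3$, the best fair-ratio compatible with the four properties is now known to be exactly $m$~\cite{BLL26,FNN,LL}. Two resources behave differently. Let $\rho_n$ be the infimum of the fair-ratio over deterministic mechanisms for $n$ agents and two resources that satisfy SI, EF, PO, and SP. Bei, Li, and Luo proved $\rho_n\le3-\sqrt3+1/(2n)$. Lou and Luo~\cite{LL} then showed that
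\[
1+\frac1{9n+6}\le\rho_n\le1+\frac1n ,
\]
where the upper bound comes from their Corrected Resource Balancing (CRB) mechanism. To our knowledge these are the best previous bounds. They determine the order of the loss $\rho_n-1$ and leave a factor of nine in its size.

\subsection{Our Contributions}

We determine the leading constant.

\begin{theorem}\label{thm:main}
For two resources,
\[
1+\frac1{4n}-\frac1{n^{3/2}}\ \le\ \rho_n\ \le\ 1+\frac1{4n}+O\!\left(\frac{\log\log n}{n\log n}\right).
\]
In particular, $n(\rho_n-1)\to1/4$.
\end{theorem}

\emph{A tight lower bound.}
The lower bound (Theorem~\ref{thm:lower}) applies to every randomized mechanism that satisfies SI and truthfulness in expectation. Hence the constant $1/4$ stays the same if we drop EF, drop PO, or allow randomization.

\emph{The limitation of water filling.}
CRB and the other improved two-resource mechanisms of~\cite{BLL22,BLL26,LL} return \emph{canonical} allocations, which are described by one water level for each dominant resource. This is natural, since some fair optimum is always canonical. We show that no such mechanism satisfying PO and SP has a leading constant below $1$ (Theorem~\ref{thm:canonical}). Thus CRB is asymptotically optimal in its class, and the whole class loses four times more than is necessary.

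\emph{A matching mechanism.}
Reserve-and-Spread (RAS) has two stages. The first divides each resource between the two dominant-resource groups, reserving a margin of a quarter of an equal share for the group that needs the resource less. This stage is truthful but leaves some capacity unused. The second stage spreads the leftover over the population. An agent may be able to enlarge the leftover by lying, but the same lie reduces its weight in the distribution at least as fast. RAS satisfies all four properties and gives the upper bound (Theorem~\ref{thm:upper}). This guarantee is asymptotic: our analysis improves on that of CRB only for very large $n$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lower} proves the two lower bounds. Section~\ref{sec:ras} defines and analyzes RAS, with one sensitivity estimate deferred to Appendix~\ref{app:stable}. Section~\ref{sec:con} discusses what remains open.

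\subsection{Further Related Work}

Water filling within dominant-resource groups is due to Bei, Li, and Luo~\cite{BLL22}. We take three ingredients from Lou and Luo~\cite{LL}. The first is their reduction of the benchmark to canonical allocations (Lemma~\ref{lem:canonical}). The second is their one-agent correction, which appears here in the padded costs $\hat f$ and $\hat g$. The third is the perturbation in their lower bounds, which sends one agent's non-dominant demand to zero. In particular, Theorem~\ref{thm:canonical} runs their two-agent argument inside a different population.

Strategy-proof rules for Leontief preferences have been studied axiomatically by Nicol\`o~\cite{Nicolo} and by Li and Xue~\cite{LiXue}. Cole, Gkatzelis, and Goel~\cite{CGG} obtain truthfulness by withholding resources. Returning a surplus without harming incentives is the subject of redistribution mechanisms in settings with money~\cite{Cavallo}. Our second stage lets a small strict incentive outweigh an agent's small influence on the outcome, a principle used by Nissim, Smorodinsky, and Tennenholtz~\cite{NST} for randomized mechanisms based on differential privacy. Here the construction has to be deterministic and envy-free, and it has to exhaust a resource exactly.

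\section{Preliminaries}\label{sec:prelim}

\paragraph{Model.}
There are $n\ge2$ agents and two divisible resources. \emph{We give each resource supply $n$}, so that an equal share is one unit. This multiplies the quantities of~\cite{LL} by $n$ and changes no ratio. Agent $i$ has a demand vector $\mathbf d_i\in(0,1]^2$ whose larger entry is $1$. Its utility for a bundle $\bv$ is $u_i(\bv)=\min_r v_r/d_{ir}$. An instance $\bI$ lists the demand vectors. An allocation $(\bv_1,\dots,\bv_n)$ is \emph{feasible} if it uses at most $n$ units of each resource, and \emph{non-wasteful} if each $\bv_i$ is a multiple of $\mathbf d_i$. Its welfare is $\SW=\sum_iu_i(\bv_i)$. We write $s^+=\max\{s,0\}$ and $\|\bv\|=|v_1|+|v_2|$.

\paragraph{Properties.}
An allocation satisfies SI if $u_i(\bv_i)\ge1$ for all $i$, and EF if $u_i(\bv_i)\ge u_i(\bv_j)$ for all $i,j$. It satisfies PO if no feasible allocation Pareto dominates it. A mechanism maps instances to feasible non-wasteful allocations. It satisfies SP if no agent can raise its true utility by changing its own report.

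An agent with a non-wasteful bundle prefers another bundle exactly when that bundle is strictly larger in both coordinates. We use three consequences.
\begin{itemize}
\item A non-wasteful allocation is EF if and only if no bundle is strictly larger than another in both coordinates.
\item A feasible non-wasteful allocation is PO if and only if it exhausts a resource.
\item A mechanism is SP if, whenever an agent increases its reported ratio $d_{i2}/d_{i1}$, its amount of resource~1 does not increase and its amount of resource~2 does not decrease.
\end{itemize}

\paragraph{Fair-ratio benchmark.}
Let $\OPT(\bI)$ be the largest welfare of a feasible SI--EF allocation. For a mechanism $M$ on $n$ agents, $\FR(M)=\sup_{\bI}\OPT(\bI)/\SW(M(\bI))$. For a randomized mechanism, the denominator is the expected welfare.

Let $G_1$ consist of the agents with demand $(1,a_i)$, $a_i<1$, and $G_2$ of those with demand $(b_j,1)$, $b_j<1$. Agents with demand $(1,1)$ belong to neither group. For a non-wasteful allocation, define the \emph{surpluses}
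\[
S_1=\sum_{i\in G_1}(1-a_i)\,u_i(\bv_i),\qquad S_2=\sum_{j\in G_2}(1-b_j)\,u_j(\bv_j).
\]
The welfare equals the load on resource~2 plus $S_1$, and also the load on resource~1 plus $S_2$. A feasible allocation therefore satisfies
\begin{equation}\label{eq:surplus}
\SW\le n+\min\{S_1,S_2\},\quad\text{with equality if a resource is exhausted.}
\end{equation}

\paragraph{Canonical allocations.}
The \emph{canonical allocation} with levels $p,q\in[0,1]$ is the non-wasteful allocation that gives utility $\max\{1,p/a_i\}$ to $i\in G_1$, utility $\max\{1,q/b_j\}$ to $j\in G_2$, and utility $1$ to the other agents.

\begin{lemma}[Lou and Luo {\cite[Section~3.1]{LL}}]\label{lem:canonical}
Every feasible canonical allocation satisfies SI and EF, and some feasible canonical allocation has welfare $\OPT(\bI)$.
\end{lemma}

We measure consumption above the \emph{baseline}, in which every agent has utility $1$. Put
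\[
X(p)=\sum_{i\in G_1}\Bigl(\frac p{a_i}-1\Bigr)^+,\quad
A(p)=\sum_{i\in G_1}(p-a_i)^+,\quad
Y(q)=\sum_{j\in G_2}\Bigl(\frac q{b_j}-1\Bigr)^+,\quad
B(q)=\sum_{j\in G_2}(q-b_j)^+ .
\]
The baseline leaves $R_1=B(1)$ units of resource~1 and $R_2=A(1)$ units of resource~2. The canonical allocation has $S_1=R_2+X(p)-A(p)$, and its \emph{leftovers} are
\[
E_1=R_1-X(p)-B(q),\qquad E_2=R_2-A(p)-Y(q).
\]

\paragraph{Cost functions.}
For a \emph{budget} $\xi\in\mathbb R$ of additional utility for $G_1$, define its level, cost, and \emph{padded cost} by
\[
P(\xi)=\max\{p\in[0,1]:X(p)\le\xi^+\},\qquad
f(\xi)=A(P(\xi)),\qquad
\hat f(\xi)=f(\xi)+1-P(\xi).
\]
The padded cost charges one agent at the water level for a full unit of resource~2. For a budget $\zeta$ of $G_2$, define $Q(\zeta)$, $g(\zeta)$, and $\hat g(\zeta)$ in the same way from $Y$ and $B$. The next lemma also holds for these functions, by symmetry. A \emph{slope} is always a right derivative.

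\begin{lemma}\label{lem:cost}
The functions $f$ and $\hat f$ are continuous, nondecreasing, and piecewise linear, and $f\le\hat f\le f+1$. Both are constant on $(-\infty,0]$, convex on $(-\infty,X(1)]$, and equal to $R_2$ on $[X(1),\infty)$. For $0\le\xi<X(1)$, let $k$ be the number of agents of $G_1$ with $a_i\le P(\xi)$, and let $U$ be the sum of their values $1/a_i$. Then $f$ has slope $k/U\le P(\xi)<1$ at $\xi$, and $\hat f$ has slope $(k-1)/U\le1-1/n$.
\end{lemma}

\begin{proof}
On $[0,X(1))$ we have $\xi=UP(\xi)-k$, which gives the slopes. Agents join in increasing order of $a_i$, so each new term $1/a_i$ is at most $U/k$. Hence neither slope decreases when an agent joins. The other claims follow from the definitions.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{A lower bound for all mechanisms}

The lower bound of~\cite{LL} fills the population with agents of demand $(1,1)$. We tilt these demands slightly. This frees about $\sqrt n$ units of resource~1 while keeping the welfare at $n+o(n)$.

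\begin{theorem}[Universal lower bound]\label{thm:lower}
Let $M$ be a randomized mechanism under which every agent has expected utility at least $1$, and truthful reporting maximizes expected utility. Then $\FR(M)\ge1+\frac1{4n}-n^{-3/2}$.
\end{theorem}

\begin{proof}
Put $\eta=n^{-1/2}$, $b=(1-\eta)/2$, $T=2+(n-2)\eta$, and $a=1/(T-b)$. Since $T-b\ge\sqrt n$, we have $a\le\eta$. Agent~2 has demand $(b,1)$, and $n-2$ further agents have demand $(2b,1)$. The baseline bundles of the latter leave $T$ units of resource~1. Agent~1 has demand $(1,a)$ in the instance $\bI_1$ and demand $(1,e)$ in the instance $\bI_0$, where $0<e<a$.

In $\bI_1$, give utility $T-b$ to agent~1 and utility $1$ to all others. In $\bI_0$, give utility $T-2b$ to agent~1, utility $2-e(T-2b)$ to agent~2, and utility $1$ to all others. Both allocations are feasible and canonical. Hence
\[
\OPT(\bI_1)\ge V_1:=n-1+T-b,\qquad
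\liminf_{e\to0}\OPT(\bI_0)\ge V_0:=V_1+1-b .
\]
All utilities and welfares of $M$ below are expectations. Write the utility of agent~1 on $\bI_1$ as $T-b-\tau$. If $\tau\ge b(1-b)$, then~\eqref{eq:surplus} gives
\[
\SW(M(\bI_1))\le n+(1-a)(T-b-\tau)\le V_1-(1-a)b(1-b).
\]
Suppose instead that $\tau<b(1-b)$. On $\bI_0$, agent~1 could report $(1,a)$, so its truthful utility $x$ is at least $T-b-\tau$. The other agents share at most $T-b-x$ units of resource~1 beyond their baseline. Each of them has utility at least $1$ and needs at least $b$ units of resource~1 per additional unit of utility. Therefore
\[
\SW(M(\bI_0))\le x+n-1+\frac{T-b-x}{b}\le V_1+\frac{1-b}{b}\,\tau\le V_0-b(1-b).
\]
Finally, $b(1-b)=(1-\eta^2)/4$ and $V_0,V_1\le n+T\le n(1+\eta+2\eta^2)$. In both cases,
\[
\FR(M)\ge1+\frac{(1-\eta)(1-\eta^2)}{4n(1+\eta+2\eta^2)}\ge1+\frac{1-3\eta}{4n},
\]
which implies the claim.
\end{proof}

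\subsection{The limitation of canonical allocations}

\begin{theorem}\label{thm:canonical}
Every deterministic mechanism that satisfies PO and SP and always returns a canonical allocation has fair-ratio at least $1+1/n-O(n^{-3/2})$.
\end{theorem}

\begin{proof}
Put $\eta=n^{-1/2}$, $k=\lfloor(n-2)/2\rfloor$, $T=2+k\eta$, and $a=(1-\eta)/T$. Take $k$ background agents with demand $(1,1-\eta)$, another $k$ with demand $(1-\eta,1)$, and one with demand $(1,1)$ if $n$ is odd. Their baseline bundles leave $T$ units of each resource. Agents~1 and~2 have demands $(1,a)$ and $(a,1)$. Let $x$ and $y$ be their utilities.

Since $x,y\le T$, both levels are at most $aT=1-\eta$. All background agents therefore have utility $1$, and PO forces $x+ay=T$ or $ax+y=T$. Hence $\max\{x,y\}\ge T/(1+a)$. By symmetry, assume $x\ge T/(1+a)$.

Now change the demand of agent~1 to $(1,e)$ with $e<a$. The background agents stay at utility $1$ for the same reason. By SP, agent~1 still has utility at least $T/(1+a)$. The constraint $x+ay\le T$ then bounds the welfare by $n-2+2T/(1+a)$. On the other hand, the utilities $(1-a)T$ and $(1-e)T$ for agents~1 and~2 give a feasible canonical allocation. As $e\to0$, the loss is thus at least
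\[
(2-a)T-\frac{2T}{1+a}=\frac{(1-\eta)(1-a)}{1+a}=1-O(n^{-1/2}).
\]
The welfare is $n+O(\sqrt n)$, and the claim follows.
\end{proof}

In this proof, PO forces one of two agents to accept the last bit of capacity, and SP lets that agent keep its utility on an instance where this is costly. To do better, a mechanism must give the last bit to other agents.

\section{Reserve-and-Spread}\label{sec:ras}

By~\eqref{eq:surplus}, it is enough to bring each surplus within about $1/4$ of its value at the fair optimum, and then to exhaust a resource without lowering any utility. The two stages of RAS perform these two tasks. Throughout, $\eps\in(0,1/10]$ is a parameter and $J=\lceil8\ln(1/\eps)\rceil$. Constants hidden in $O(\cdot)$ are absolute.

\subsection{The reservation stage}

\paragraph{Example (where $1/4$ comes from).}
Suppose that only two agents, with demands $(1,a)$ and $(b,1)$, rise above the baseline, and that $T$ units of resource~2 are available to them. A canonical allocation gives agent~1 at most one of these units, so agent~2 can count on $T-1$. Reserve $b(T-1)+\kappa$ units of resource~1 for agent~2, where $0\le\kappa\le b$, and offer the rest to agent~1. The offer does not depend on $a$. If agent~2 cannot use the margin $\kappa$, then $S_1$ loses at most $\kappa$. If agent~2 could have used all $T$ units, then $S_2$ loses $(1-b)(1-\kappa/b)\le(1-\sqrt\kappa)^2$. The two bounds agree at $\kappa=1/4$.

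In general, we first have to estimate the utility that each group can count on. We start from a low estimate and raise it for $J$ rounds. Limiting the number of rounds will keep the leftovers insensitive to any single report.

\begin{definition}[Reservation stage]\label{def:reserve}
\begin{enumerate}
\item \emph{Anchor.} Let $(\xi_0,\zeta_0)$ be the solution of
\begin{equation}\label{eq:anchor}
\xi_0+\hat g(\zeta_0)=R_1-1,\qquad \zeta_0+\hat f(\xi_0)=R_2-1 .
\end{equation}
\item \emph{Estimates.} Write $\bar\zeta_t=R_2-\hat f(\xi_t)$ and $\bar\xi_t=R_1-\hat g(\zeta_t)$. For $t=0,\dots,J-1$, set
\begin{align*}
\xi_{t+1}&=\max\Bigl\{\xi_t,\ R_1-\max\{\hat g(\bar\zeta_t),\,g(\bar\zeta_t)+\tfrac14+\eps\}\Bigr\},\\
\zeta_{t+1}&=\max\Bigl\{\zeta_t,\ R_2-\max\{\hat f(\bar\xi_t),\,f(\bar\xi_t)+\tfrac14+\eps\}\Bigr\}.
\end{align*}
\item \emph{Allowances.} The allowances of $G_1$ for resources~1 and~2 are
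\[
\xi_\dom=\max\{\xi_J,\ R_1-g(\bar\zeta_J)-\tfrac14-\eps\},\qquad
\varphi=\min\{f(\xi_J)+\tfrac14,\ \hat f(\xi_0)+1-\eps\}.
\]
Put $p_\dom=P(\xi_\dom)$ and $p_\non=\max\{p\in[0,1]:A(p)\le\varphi\}$.
\item \emph{Cap.} Let $p_\cp$ be the solution in $[0,1]$ of
\begin{equation}\label{eq:cap}
R_2-A(p_\cp)+(1+R_1)(1-p_\cp)=\eps .
\end{equation}
\end{enumerate}
Set $p=\min\{p_\dom,p_\non,p_\cp\}$, and define $q=\min\{q_\dom,q_\non,q_\cp\}$ symmetrically. The \emph{reserved allocation} $(\bv_1,\dots,\bv_n)$ is the canonical allocation with levels $p$ and $q$.
\end{definition}

The anchor exists and is unique because $\hat f$ and $\hat g$ are contractions. The left side of~\eqref{eq:cap} decreases strictly from at least $1$ to $0$, so $p_\cp$ is well defined, and it lies in $[1-\eps,1)$. The construction is symmetric in the two resources, so each statement below has a mirror image, which we use freely. From now on, $E_1$ and $E_2$ denote the leftovers of the reserved allocation.

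\begin{lemma}\label{lem:order}
For all $s,t\le J$, we have $\xi_0\le\xi_t\le\bar\xi_s\le\xi_0+1$. Moreover, $\xi_0\le\xi_\dom\le\xi_0+2$.
\end{lemma}

\begin{proof}
Let $(\tilde\xi,\tilde\zeta)$ solve $\tilde\xi+\hat g(\tilde\zeta)=R_1$ and $\tilde\zeta+\hat f(\tilde\xi)=R_2$. Then $\tilde\xi$ is the fixed point of the nondecreasing contraction $\Psi(\xi)=R_1-\hat g(R_2-\hat f(\xi))$. Since $\Psi(\xi_0)=R_1-\hat g(\zeta_0+1)\ge\xi_0$, we have $\xi_0\le\tilde\xi$. Since $\xi_{t+1}\le\max\{\xi_t,\Psi(\xi_t)\}$, induction gives $\xi_t\le\tilde\xi$. Symmetrically, $\zeta_0\le\zeta_s\le\tilde\zeta$, so $\tilde\xi\le\bar\xi_s\le\bar\xi_0=\xi_0+1$. Finally, $R_1-g(\bar\zeta_J)\le R_1-g(\zeta_0)\le\xi_0+2$.
\end{proof}

\begin{lemma}[Leftovers]\label{lem:leftover}
The reserved allocation is feasible, and the following hold.
\begin{enumerate}
\item[(a)] If $X(p)>0$, then $E_1\ge\eps$.
\item[(b)] If $p=p_\cp$, then $E_2<\eps$. If $p<p_\cp$ and $q<q_\cp$, then $E_1,E_2\le2$.
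\item[(c)] If $E_r<\eps$, then every agent holds at least $1-\eps$ units of resource $r$. If $E_r\ge\eps$, then $E_{3-r}\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X(p)=0$, then $E_1=B(1)-B(q)\ge0$. Otherwise $X(p)\le\xi_\dom$. Since $\bar\zeta_t$ is nonincreasing in $t$,
\[
\xi_\dom=\max\{\xi_0,\ R_1-g(\bar\zeta_J)-\tfrac14-\eps\}.
\]
The definition of $q_\non$, the inequality $\zeta_J\le\bar\zeta_J$, and~\eqref{eq:anchor} give
\[
B(q)\le\min\{R_1-\xi_0-\eps,\ g(\bar\zeta_J)+\tfrac14\}.
\]
Adding these relations gives $E_1\ge\eps$. This proves (a) and, with its mirror image, feasibility.

If $p=p_\cp$, then $E_2\le R_2-A(p_\cp)<\eps$. If neither cap is attained, then $P(\xi_0)\le p<1$ and $Q(\zeta_0)\le q$. Hence $X(p)\ge\xi_0$ and $B(q)\ge\hat g(\zeta_0)-1$, so $E_1\le2$ by~\eqref{eq:anchor}. The bound on $E_2$ is symmetric.

For (c), let $r=1$. If $E_1<\eps$, then $X(p)=0$ and $E_1=\sum_{j\in G_2}(1-v_{j1})$. The terms are nonnegative, so $v_{j1}>1-\eps$ for $j\in G_2$. All other agents hold one unit of resource~1. If $E_1\ge\eps$, then $q<q_\cp$, and both cases of (b) give $E_2\le2$.
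\end{proof}

\subsection{Welfare of the reservation stage}

\begin{lemma}[Surplus guarantee]\label{lem:welfare}
Let $S_1^*,S_2^*$ be the surpluses of a canonical fair optimum. The reserved allocation satisfies $S_r\ge S_r^*-\frac14-2\eps$ for $r=1,2$.
\end{lemma}

\begin{proof}
Let $r=1$. Since $S_1$ is nondecreasing in the level, it suffices to bound the shortfall $S_1^*-S_1$ at each of $p_\cp$, $p_\dom$, and $p_\non$. Let $p^*,q^*$ be the optimal levels, and put $\xi^*=X(p^*)$ and $\zeta^*=Y(q^*)$. We may assume $\xi^*>0$.

\emph{The cap.}
Suppose $p_\cp<p^*$. For $a_i<p^*$, put $\delta_i=p^*-\max\{a_i,p_\cp\}$. Then $\delta_i\le1-p_\cp$ and $\sum_i\delta_i\le R_2-A(p_\cp)$. The shortfall at $p_\cp$ is at most
\[
X(p^*)-X(p_\cp)=\frac1{p^*}\sum_i\Bigl(\delta_i+\delta_i\Bigl(\frac{p^*}{a_i}-1\Bigr)\Bigr)
\le\frac{R_2-A(p_\cp)+(1-p_\cp)\xi^*}{p^*}\le\frac{\eps}{1-\eps}\le2\eps,
\]
where we used $\xi^*\le R_1$ and~\eqref{eq:cap}. Since $p_\dom,p_\non\ge P(\xi_0)$, we may now assume $\xi_0<\xi^*$.

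\emph{Two estimates.}
The optimum exhausts resource~2. Indeed, $B(q^*)\le R_1-\xi^*<B(1)$, so $\zeta^*<Y(1)$ and $g$ has a slope $\beta<1$ at $\zeta^*$. If resource~2 were slack, the budgets $(\xi^*-\beta\delta,\zeta^*+\delta)$ would give a better feasible canonical allocation for small $\delta>0$. Thus $f(\xi^*)+\zeta^*=R_2$.

The slopes of $g$ to the left of a point $\zeta$ are at most $Q(\zeta)$, and $g(\zeta^*)\le R_1-\xi^*$. Hence
\begin{equation}\label{eq:est1}
R_1-g(\zeta)\ge\xi^*-Q(\zeta)\,(\zeta-\zeta^*)^+ .
\end{equation}
Let $\gap(\xi)=(\xi^*-f(\xi^*))-(\xi-f(\xi))$ for $\xi\le\xi^*$, and $\gap(\xi)=0$ otherwise. This function is nonincreasing, and it bounds the shortfall at the level $P(\xi)$. If $\xi<\xi^*\le h+D$ and $f(\xi)\ge f(h)+\kappa$ with $\kappa>0$, then
\begin{equation}\label{eq:est2}
\gap(\xi)\le(\sqrt D-\sqrt\kappa)^2 .
\end{equation}
To see this, let $\alpha$ be the average slope of $f$ on $[h,\xi]$. Then $\xi-h\ge\kappa/\alpha$, and convexity gives $\gap(\xi)\le(1-\alpha)(D-\kappa/\alpha)$. The AM--GM inequality yields~\eqref{eq:est2}.

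\emph{The anchor is within $2$ of $\xi^*$.}
Put $D=\xi^*-\xi_0$, $u=f(\xi^*)-f(\xi_0)<D$, and $s=Q(\zeta_0)$. By~\eqref{eq:anchor}, $\zeta_0\le\zeta^*+u-1$ and $\xi_0=R_1-g(\zeta_0)-2+s$. Then~\eqref{eq:est1} gives $D\le2(1-s)+s\max\{u,1\}$, which is impossible if $D>2$.

If there is a shortfall at $p_\non$, then $\xi_\non:=X(p_\non)$ satisfies $\xi_\non<\xi^*$ and $f(\xi_\non)=\varphi$. When $\varphi=\hat f(\xi_0)+1-\eps$, inequality~\eqref{eq:est2} with $h=\xi_0$ bounds this shortfall by $(\sqrt2-\sqrt{0.9})^2<1/4$. It remains to treat $p_\dom$, and $p_\non$ when $\varphi=f(\xi_J)+\frac14$. Both levels are at least $P(\xi_J)$. We now set $D=\xi^*-\xi_J\le2$ and $u=f(\xi^*)-f(\xi_J)$, and we may assume
\begin{equation}\label{eq:biggap}
\gap(\xi_J)=D-u>\tfrac14+2\eps .
\end{equation}

\emph{The estimates have nearly converged.}
By~\eqref{eq:biggap}, $u/D\le7/8$. So the slopes of $f$ and $\hat f$ to the left of $\xi_J$ are at most $7/8$. Write the recursion as $\xi_{t+1}=\max\{\xi_t,\Gamma(\xi_t)\}$. For $t<J$,
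\[
\Gamma(\xi_{t+1})-\xi_{t+1}\le\Gamma(\xi_{t+1})-\Gamma(\xi_t)\le\tfrac78(\xi_{t+1}-\xi_t)=\tfrac78\bigl(\Gamma(\xi_t)-\xi_t\bigr)^+ .
\]
Since $\Gamma(\xi_0)-\xi_0\le1$, we get $\Gamma(\xi_J)-\xi_J\le(7/8)^J\le\eps$. Now set $s=Q(\bar\zeta_J)$. As $\bar\zeta_J\le\zeta^*+u$, inequality~\eqref{eq:est1} gives
\begin{equation}\label{eq:est3}
R_1-g(\bar\zeta_J)\ge\xi^*-su,
\end{equation}
and therefore $D\le su+\max\{1-s,\frac14+\eps\}+\eps$. By~\eqref{eq:biggap}, the maximum equals $1-s$, and $u<1$. Thus
\[
D\le D_0+\eps,\qquad\text{where } D_0=su+1-s\in[u,1]\text{ and }D_0>0 .
\]

\emph{The two allowances.}
For $p_\non$, inequality~\eqref{eq:est2} with $h=\xi_J$ bounds the shortfall by $(\sqrt{1+\eps}-\frac12)^2\le\frac14+\eps$. For $p_\dom$, put $\Delta=(\xi^*-\xi_\dom)^+$. Then $\Delta\le D$, and $\Delta\le su+\frac14+\eps$ by~\eqref{eq:est3}. Convexity of $f$, together with $\Delta u\le DD_0$, gives
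\[
\gap(\xi_\dom)\le\Delta\Bigl(1-\frac uD\Bigr)\le\Delta\Bigl(1-\frac u{D_0}\Bigr)+\eps\le\Bigl(su+\frac14\Bigr)\Bigl(1-\frac u{D_0}\Bigr)+2\eps .
\]
Finally,
\[
\Bigl(su+\frac14\Bigr)\Bigl(1-\frac u{D_0}\Bigr)=\frac14+\frac u{D_0}\Bigl(s(1-s)(1-u)-\frac14\Bigr)\le\frac14 ,
\]
which completes the proof.
\end{proof}

\subsection{Response to a single report}\label{sec:response}

Fix the reports of all agents except $i$, and let $i$ report $(1,a)$ with $a\in(0,1]$. Write $(x,z)$ for its reserved bundle, so that $z=ax$. All quantities in Definition~\ref{def:reserve} are continuous semialgebraic functions of $a$ on $(0,1]$. For the anchor, this holds because the contraction constant $1-1/n$ does not depend on $a$.

After removing finitely many points, we can therefore split $(0,1)$ into open intervals, called \emph{pieces}, with two properties. All our quantities are continuously differentiable on each piece. Also, each of the finitely many comparisons used below has a fixed outcome on each piece. Examples are which term attains a maximum, and whether a demand lies below a level. A prime denotes $d/da$ on a piece. By continuity, monotonicity on every piece implies monotonicity on $(0,1]$. Note that $R_2'=-1$, whereas $R_1$, $g$, and $\hat g$ do not depend on $a$.

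\begin{lemma}[Monotonicity]\label{lem:mono}
On every piece, $x'\le0\le z'$.
\end{lemma}

\begin{proof}
For a level $\pi$, let $k(\pi)$ be the number of agents $j\in G_1\setminus\{i\}$ with $a_j\le\pi$, and let $U(\pi)\ge k(\pi)$ be the sum of their values $1/a_j$. Put
\[
x(\pi)=\max\{1,\pi/a\},\qquad N(\pi)=k(\pi)x(\pi),\qquad Z(\pi)=\sum_{j\in G_1}\max\{a_j,\pi\}.
\]
The functions $x(\pi)$ and $N(\pi)$ are nondecreasing in $\pi$. For $\pi=P(\xi)$ we have
\begin{equation}\label{eq:Z}
R_2-f(\xi)=|G_1|-Z(\pi),\qquad R_2-\hat f(\xi)=|G_1|-1-(Z(\pi)-\pi).
\end{equation}
Let $\xi$ depend on $a$, and call the level $\pi=P(\xi)$ \emph{regular} if $0\le\pi'\le x(\pi)$. We need two facts.

\emph{(i) If $\pi$ is regular, then $0\le(Z(\pi)-\pi)'\le N(\pi)$.}
If $a\le\pi$, the derivative is $k\pi'$. If $a>\pi$, then $k\ge1$ because $P(\xi)\ge\min_ja_j$, and the derivative is $1+(k-1)\pi'$.

\emph{(ii) If $0\le\xi'\le N(\pi)$, then $\pi$ is regular.}
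If $\xi\notin(0,X(1))$, then $\pi$ equals $\min_ja_j$ or $1$, and it is regular whatever $\xi'$ is. Otherwise $X(\pi)=\xi$, so
\begin{equation}\label{eq:level}
\xi'=(U+1/a)\pi'-x(\pi)/a\quad\text{if }a\le\pi,\qquad\quad \xi'=U\pi'\quad\text{if }a>\pi .
\end{equation}
The claim follows from $U\ge k$.

We first show that $\pi=P(\xi_0)$ is regular, and may assume $0<\xi_0<X(1)$. By~\eqref{eq:anchor} and~\eqref{eq:Z}, $\xi_0'=\beta(Z(\pi)-\pi)'$, where $\beta\in[0,1]$ is a slope of $\hat g$. Substituting in~\eqref{eq:level} gives $(U-\beta k+1/a)\pi'=x(\pi)/a$ in the first case, and $(U-\beta(k-1))\pi'=\beta$ in the second. Both imply regularity.

Suppose that $\pi=P(\xi_t)$ is regular. On the piece, either $\xi_{t+1}=\xi_t$, or $\xi_{t+1}>\xi_t$ and $\xi_{t+1}'=\beta(Z(\pi)-\pi)'$ for a slope $\beta$ of $g$ or $\hat g$. In the latter case, (i) gives $0\le\xi_{t+1}'\le N(\pi)\le N(P(\xi_{t+1}))$, and (ii) shows that $P(\xi_{t+1})$ is regular. Hence every $P(\xi_t)$ is regular. The same step shows that $p_\dom$ is regular.

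If $a\ge p$, then $(x,z)=(1,a)$ and the lemma holds. If $a<p$, then $(x,z)=(p/a,p)$, and we need $0\le p'\le x(p)$. We have shown this for $p=p_\dom$. If $p=p_\cp$, then~\eqref{eq:cap} does not involve $a$, so $p'=0$. Otherwise $p=p_\non<1$ and $A(p)=\varphi$. By~\eqref{eq:Z}, $Z(p)$ then differs by a constant from $Z(\pi)$ or from $Z(\pi)-\pi$, for a regular level $\pi\le p$. By (i),
\[
0\le(k(p)+1)p'=Z(p)'\le N(\pi)+x(\pi)\le(k(p)+1)\,x(p),
\]
as required.
\end{proof}

Let $\sigma=z'-x'=\|\bv_i'\|$ be the speed at which the bundle of agent $i$ moves. Note that $\sigma\ge z'-ax'=x\ge1$. The next lemma says that an agent with a small bundle cannot change the leftovers much without moving its own bundle. Its proof is in Appendix~\ref{app:stable}. We write $c_j=\min_rd_{jr}$.

\begin{lemma}[Stability]\label{lem:stable}
There is an absolute constant $C_0\ge1$ such that, with $\Lambda=C_0J/\eps$, the following hold on every piece on which $x<5$.
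\begin{enumerate}
\item[(a)] $-\Lambda\sigma E_r-z'\le E_r'\le\Lambda\sigma E_r$ for $r=1,2$.
\item[(b)] $|E_1'|+|E_2'|+\sum_{j=1}^n(1-c_j)\|\bv_j'\|\le\Lambda\sigma$.
\end{enumerate}
\end{lemma}

\subsection{The spreading stage}

\begin{definition}[Reserve-and-Spread]
Let $K=\lfloor(\ln n)/4\rfloor$ and $\omega(s)=\bigl((5/s)^K-1\bigr)^+$. From the reserved allocation, compute
\[
\Phi_r=\sum_{j=1}^n v_{jr}\,\omega(\|\bv_j\|)\quad(r=1,2),\qquad
\lambda=\min\Bigl\{\frac{E_1}{\Phi_1},\frac{E_2}{\Phi_2}\Bigr\}.
\]
The mechanism $\RAS_\eps$ gives agent $j$ the bundle $\bigl(1+\lambda\,\omega(\|\bv_j\|)\bigr)\bv_j$.
\end{definition}

The weight $\omega$ falls steeply with the size of the reserved bundle, which will provide the incentives. On the other hand, $\omega(s)+1\le\Omega:=5^K\le\sqrt n$ for $s\ge1$, so no agent receives much.

\begin{lemma}\label{lem:spread}
If $K\ge4$, then $\Phi_1,\Phi_2>0$ and $\lambda\le8/n$. Moreover, a resource $r$ that attains the minimum defining $\lambda$ has $\Phi_r\ge\eps n/6$.
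\end{lemma}

\begin{proof}
Since $\sum_j\|\bv_j\|\le2n$, at least $n/2$ agents have $1\le\|\bv_j\|\le4$, and these have weight at least $1$. Hence both $\Phi_r$ are positive, and $\Phi_1+\Phi_2\ge n/2$. We now apply Lemma~\ref{lem:leftover}(c). Any resource with $E_r<\eps$ has $\Phi_r\ge n/4$, and then $\lambda\le4\eps/n$. If there is no such resource, then $E_1,E_2\le2$ and $\lambda\le(E_1+E_2)/(\Phi_1+\Phi_2)\le8/n$. Finally, suppose that $r$ attains the minimum and $E_r\ge\eps$. Then $\Phi_{3-r}\le E_{3-r}\Phi_r/E_r\le2\Phi_r/\eps$, so $\Phi_r\ge\eps n/6$.
\end{proof}

\begin{theorem}[Guarantees of RAS]\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all $\eps\in(0,1/10]$ and $n\ge\exp(C\eps^{-1}\ln(1/\eps))$. The mechanism $\RAS_\eps$ satisfies SI, EF, PO, and SP, and on every instance
\[
\OPT(\bI)-\SW(\RAS_\eps(\bI))\le\tfrac14+2\eps .
\]
Consequently, $\FR(\RAS_\eps)\le1+(\frac14+2\eps)/n$.
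\end{theorem}

\begin{proof}
By taking $C$ large, we may assume that $K\ge5(\Lambda+1)$ and that $n$ exceeds any fixed constant. In particular, $\Lambda$ and $1/\eps$ are at most $K$.

\emph{SI, PO, and welfare.}
The second stage uses $\lambda\Phi_r$ units of resource $r$. So the output is feasible and exhausts a resource, and it is non-wasteful. It is therefore PO. No utility decreases in the second stage. Hence SI holds, and the output still satisfies the bounds of Lemma~\ref{lem:welfare}. By~\eqref{eq:surplus},
\[
\SW=n+\min\{S_1,S_2\}\ge n+\min\{S_1^*,S_2^*\}-\tfrac14-2\eps\ge\OPT(\bI)-\tfrac14-2\eps .
\]
The bound on the fair-ratio follows from $\SW\ge n$.

\emph{SP.}
We use the setting of Section~\ref{sec:response}. The quantities of the second stage are also continuous and semialgebraic in $a\in(0,1]$, and we refine the pieces accordingly. Put $\mu=\lambda\,\omega(x+z)$. We show that on every piece
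\begin{equation}\label{eq:goal}
\bigl((1+\mu)x\bigr)'\le0\le\bigl((1+\mu)z\bigr)' .
\end{equation}
The mirror image of~\eqref{eq:goal} covers the reports $(b,1)$ with $b\in(0,1]$. The two families of reports meet at $(1,1)$, so together they give the criterion for SP in Section~\ref{sec:prelim}.

If $x+z\ge5$ on the piece, then $\mu=0$ and Lemma~\ref{lem:mono} applies. Assume $x+z<5$, and let $r$ attain the minimum defining $\lambda$.

We first show that $\Phi_r$ changes slowly. Let $\psi(\bv)=v_r\,\omega(v_1+v_2)$. On the convex set $\{\bv\ge0:1\le\|\bv\|<5\}$, its first and second partial derivatives are $O(K^2\Omega)$. We have $\psi(\bv_j)'=\mathbf g_j\cdot\bv_j'$, where $\mathbf g_j=\nabla\psi(\bv_j)$ if $\|\bv_j\|<5$ and $\mathbf g_j=0$ otherwise. A canonical bundle has one coordinate at least $1$ and the other at most $1$. Thus $\|\bv_j-(1,1)\|\le5(1-c_j)$ in the first case, and $c_j\le1/4$ in the second. In both cases,
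\[
\|\mathbf g_j-\nabla\psi(1,1)\|=O(K^2\Omega)\,(1-c_j).
\]
Since $\sum_j\bv_j'=-(E_1',E_2')$, Lemma~\ref{lem:stable}(b) gives $|\Phi_r'|=O(K^2\Omega\Lambda\sigma)$. By Lemma~\ref{lem:spread}, $|\Phi_r'|/\Phi_r=O(K^4/\sqrt n)\,\sigma\le\sigma$.

Now $\lambda'=E_r'/\Phi_r-\lambda\Phi_r'/\Phi_r$. Lemma~\ref{lem:stable}(a) and $\Lambda+1\le K/5$ give
\[
-\frac K5\lambda\sigma-\frac{6z'}{\eps n}\le\lambda'\le\frac K5\lambda\sigma .
\]
Put $s=x+z$ and $w=\lambda K(\omega(s)+1)/s$. Then $\mu'=\lambda'\omega(s)-w(x'+z')$, and $\frac K5\lambda\,\omega(s)\le w\le8K\Omega/n$. Substituting $\sigma=z'-x'$, we obtain
\[
-\Bigl(2w+\frac{6\Omega}{\eps n}\Bigr)z'\le\mu'\le-2wx' .
\]
Both coefficients are $O(K/\sqrt n)$, hence at most $1/5$. Since $x,z<5$ and $x'\le0\le z'$,
\[
\bigl((1+\mu)x\bigr)'\le x'(1+\mu-x/5)\le0,\qquad
\bigl((1+\mu)z\bigr)'\ge z'(1+\mu-z/5)\ge0 .
\]
This proves~\eqref{eq:goal}.

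\emph{EF.}
The reserved allocation is EF by Lemma~\ref{lem:canonical}. So any two agents can be named $j$ and $l$ in such a way that $v_{j1}\ge v_{l1}$ and $v_{j2}\le v_{l2}$. Let $(x,z)$ move along the segment from $\bv_j$ to $\bv_l$, with $\lambda$ fixed. Then $x'\le0\le z'$ and $\lambda'=0$, and the last calculation again gives~\eqref{eq:goal}. The final bundles of $j$ and $l$ therefore satisfy the same two inequalities. Hence neither agent envies the other.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}.}
The lower bound is Theorem~\ref{thm:lower}. For large $n$, the value $\eps=2C\ln\ln n/\ln n$ satisfies the hypothesis of Theorem~\ref{thm:upper}, which gives the upper bound.\qed

\section{Conclusion}\label{sec:con}

With two resources and many agents, the worst-case cost of strategyproofness is a quarter of one agent's equal share. Requiring EF, PO, and determinism adds nothing to this cost at first order, whereas insisting also on canonical allocations multiplies it by four.

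We have not determined $\rho_n$ for any fixed $n\ge3$, and the lower-order terms in Theorem~\ref{thm:main} do not match. For two agents, the lower bound $9/8$ of~\cite[Section~4.1]{LL} is attained by DRF. Indeed, on demands $(1,a)$ and $(b,1)$ with $a\le b$, DRF has welfare $4/(1+b)$, while~\eqref{eq:surplus} gives $\OPT\le2+(1-b)\min\{2,1/b\}$, and the quotient is largest at $b=1/2$. Thus $\rho_n=1+1/(4n)$ at $n=2$. We leave open whether $\rho_n\le1+1/(4n)$ holds for every $n$.

\appendix

\section{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

Fix a piece on which $x<5$, and recall that $\sigma\ge1$. Let $k$ be the number of agents of $G_1$ with $a_j\le p$, now counting $i$ if $a\le p$, and let $U$ be the sum of their values $1/a_j$. Define $\ell$ and $V$ in the same way for $G_2$ and $q$. We distinguish three cases.

\subsection{The cap of $G_1$ is attained}

Suppose $p=p_\cp$. Lemma~\ref{lem:leftover} gives $Y(q)=B(q)=0$, so the bundles outside $G_1$ do not move.

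If $a\le p$, then~\eqref{eq:cap} gives $p'=0$. Hence $a<p$ on the piece, so $X(p)>0$ and $E_1\ge\eps$. Only $x$ changes. Thus $E_2'=0$ and $E_1'=\sigma\le\sigma E_1/\eps$, and both claims hold.

If $a>p$, then $z'=1$, and differentiating~\eqref{eq:cap} gives $p'=-1/(1+R_1+k)$. Hence $E_2'=-1-kp'\in[-z',0]$. Since $Up=X(p)+k\le R_1+k$ and $p\ge1/2$, we have $E_1'=U|p'|\in[0,2]$. If $E_1'\ne0$, then the nonnegative function $X(p)$ strictly decreases on the open piece. It is then positive, so $E_1\ge\eps$. This proves (a). Claim (b) follows from $\sum_{j\ne i}\|\bv_j'\|\le2U|p'|\le4$.

\subsection{The cap of $G_2$ is attained}

Suppose $q=q_\cp$. Then $X(p)=A(p)=0$, so $z'=1$ and the other bundles in $G_1$ do not move. Differentiating $R_1-B(q)+(1+R_2)(1-q)=\eps$ gives
\[
q'=-\frac{1-q}{1+R_2+\ell}.
\]
Since $E_1=R_1-B(q)\ge\ell(1-q)$, we get $0\le E_1'=\ell|q'|\le\min\{E_1,1\}$. Since $Vq=Y(q)+\ell\le R_2+\ell$, we get $V|q'|\le(1-q)/q\le1$. Hence $E_2'=-1+V|q'|\in[-z',0]$ and $\sum_{j\ne i}\|\bv_j'\|\le2$. Both claims follow.

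\subsection{Neither cap is attained}

In this case a single report can move the budgets quickly. We show that they all move together, so that the large terms cancel in the leftovers.

Put $\xi_\fin=\xi_\dom$ if $p=p_\dom$, and $\xi_\fin=X(p)$ otherwise. In the latter case, $f(\xi_\fin)=\varphi\ge f(\xi_0)+\frac14$. In both cases, $p=P(\xi_\fin)<1$ and, by Lemma~\ref{lem:order}, $\xi_0\le\xi_\fin\le\xi_0+2$. Define $\zeta_\fin$ symmetrically. We call $\xi_t$, $\bar\xi_t$ ($t\le J$), and $\xi_\fin$ the \emph{budgets of $G_1$}, and use the same term for $G_2$.

\paragraph{The direct effect of the report.}
Let $\xi$ be a budget of $G_1$, let $F\in\{f,\hat f\}$, and let $\alpha$ be the slope of $F$ at $\xi$. We claim that
\begin{equation}\label{eq:direct}
F(\xi)'=\alpha\xi'+O(1).
\end{equation}
If $\xi\notin[0,X(1))$, then $\alpha=0$ and $F(\xi)$ is one of $0$, $1-\min_ja_j$, and $R_2$, so the claim holds. Otherwise put $\pi=P(\xi)$ and differentiate $X(\pi)=\xi$. If $a>\pi$, this gives $F(\xi)'=\alpha\xi'$. If $a\le\pi$, it gives $F(\xi)'=\alpha\xi'+\alpha\pi/a^2-1$. Here $\alpha\le\pi$ by Lemma~\ref{lem:cost}. Also $\xi\le\xi_\fin+2$, so the utility $\pi/a$ of agent $i$ at the budget $\xi$ is at most $x+2<7$. Thus $\alpha\pi/a^2\le49$, which proves~\eqref{eq:direct}. The analogue of~\eqref{eq:direct} for $G_2$ holds with no error term.

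\paragraph{The budgets move together.}
Let $\alpha_0$ and $\beta_0$ be the slopes of $\hat f$ at $\xi_0$ and of $\hat g$ at $\zeta_0$, and put $\delta=\xi_0'$. Differentiating~\eqref{eq:anchor} gives $\delta=-\beta_0\zeta_0'$ and $\zeta_0'=-\alpha_0\delta+O(1)$. Since $1-\alpha_0\le1-\alpha_0\beta_0$, it follows that
\begin{equation}\label{eq:delta}
(1-\alpha_0\beta_0)|\delta|=O(1),\qquad \zeta_0'=-\delta+O(1).
\end{equation}
Every slope $\alpha$ in~\eqref{eq:direct} is at least $\alpha_0\beta_0$. This is trivial if $\beta_0=0$. Otherwise $\zeta_0\ge0$, so $\hat f(\xi_0)\le R_2-1$ by~\eqref{eq:anchor}. As $\hat f$ is a contraction, $\hat f(\xi_0+1)<R_2$, and hence $\xi_0+1<X(1)$. Also $\xi_\fin<X(1)$, because $p<1$. All budgets of $G_1$ therefore lie in $[\xi_0,X(1))$, where Lemma~\ref{lem:cost} gives $\alpha\ge\alpha_0$.

Consequently $(1-\alpha)|\delta|=O(1)$, and~\eqref{eq:direct} yields
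\[
|F(\xi)'-\delta|\le|\xi'-\delta|+O(1).
\]
The same argument gives $|G(\zeta)'+\delta|\le|\zeta'+\delta|+O(1)$ for $G\in\{g,\hat g\}$ and every budget $\zeta$ of $G_2$. Each round of Definition~\ref{def:reserve} thus adds $O(1)$ to the error. Hence $\xi_t$, $\bar\xi_t$, $\xi_\dom$, and $\varphi$ all have derivative $\delta+O(J)$, and their mirror images have derivative $-\delta+O(J)$.

The same holds for $\xi_\fin$. Indeed, if $p\ne p_\dom$, then $f(\xi_\fin)=\varphi$, and convexity shows that $f$ has slope $\alpha\ge1/8$ at $\xi_\fin$. By~\eqref{eq:direct}, $\alpha(\xi_\fin'-\delta)=\varphi'-\delta+O(1)=O(J)$.

Now $A(p)=f(\xi_\fin)$ and $X(p)=\xi_\fin^+$. If $\xi_\fin<0$, then $\xi_0<0$, so $\alpha_0=0$ and $\delta=O(1)$ by~\eqref{eq:delta}. In all cases, therefore,
\begin{equation}\label{eq:together}
X(p)',\ A(p)'=\delta+O(J),\qquad Y(q)',\ B(q)'=-\delta+O(J).
\end{equation}

\paragraph{Proof of (b).}
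By~\eqref{eq:together}, $|E_1'|+|E_2'|=O(J)$. Put
\[
W_1=\sum_{j\in G_1\setminus\{i\}:\,a_j\le p}\Bigl(\frac1{a_j}-1\Bigr),\qquad
W_2=\sum_{j\in G_2:\,b_j\le q}\Bigl(\frac1{b_j}-1\Bigr).
\]
Agent $i$ contributes $x-z-1+a$ to $X(p)-A(p)$. Hence $(X(p)-A(p))'=1-\sigma+W_1p'$, and similarly $(Y(q)-B(q))'=W_2q'$. By~\eqref{eq:together},
\begin{equation}\label{eq:W}
W_1|p'|+W_2|q'|=O(J\sigma).
\end{equation}
Since $\sum_j(1-c_j)\|\bv_j'\|\le\sigma+2W_1|p'|+2W_2|q'|$, claim (b) follows.

\paragraph{Proof of (a).}
If $E_r\ge\eps/2$, then $|E_r'|=O(J)\le O(J/\eps)E_r$, as required.

Suppose $E_2<\eps/2$. Then $Y(q)=B(q)=0$, so $E_2=R_2-A(p)\ge k(1-p)$. Since $p<p_\cp$, equation~\eqref{eq:cap} gives
\[
(1+R_1)(1-p)\ge\eps/2 .
\]
We have $E_2'=-kp'-\theta$, where $\theta=1=z'$ if $a>p$, and $\theta=0$ otherwise. Also $k\ge1$, because $p=P(\xi_\fin)$. Hence $|p'|\le|E_2'|+1=O(J)$. By Lemma~\ref{lem:leftover}(b), $X(p)=R_1-E_1\ge R_1-2$. Agent $i$ contributes less than $4$ to $X(p)$, so $W_1\ge R_1-6$. With~\eqref{eq:W}, this gives $(1+R_1)|p'|\le(7+W_1)|p'|=O(J\sigma)$. Therefore
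\[
k|p'|\le O(J\sigma/\eps)\,k(1-p)\le O(J\sigma/\eps)\,E_2 ,
\]
which proves (a) for $r=2$.

Suppose $E_1<\eps/2$. Then $X(p)=A(p)=0$, so $E_1=R_1-B(q)\ge\ell(1-q)$ and $E_1'=-\ell q'$. As before, $(1+R_2)(1-q)\ge\eps/2$. Since $q=Q(\zeta_\fin)<1$, we have $\ell\ge1$ and $|q'|=O(J)$. Moreover, $W_2\ge Y(q)=R_2-E_2\ge R_2-2$, so $(1+R_2)|q'|=O(J\sigma)$ by~\eqref{eq:W}. Hence $|E_1'|\le O(J\sigma/\eps)\,E_1$. This proves (a) for $r=1$ and completes the proof of the lemma.\qed

\end{document}
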